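\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Mp}{\mathbb{M}_+}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}

\title[Optimal sets for anisotropic Coulomb energies]{Optimal sets for anisotropic Coulomb energies without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimise, among subsets of $\R^d$ of given mass, the sum of a quadratic attraction and of an anisotropic interaction with Coulomb homogeneity. Cristoferi, Mora and Scardia solved this problem for $d=2,3$ when the potential has a nonnegative Fourier transform. We remove both restrictions: for every $d\geq2$ and every integrable anisotropy, the unique minimiser is an ellipsoid as soon as the mass reaches an explicit bound, whose constants are optimal. If the Fourier transform is not nonnegative, we prove that minimisers exist for all masses, and that the masses for which they are ellipsoids need not form an interval. For the planar dislocation potential we determine the minimiser for every mass in the whole non-convex range.
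\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $m>0$. The subject of this paper is the minimisation of
\begin{equation}\label{energy}
\cI(\Omega)=\int_\Omega\int_\Omega\Big(W(x-y)+\frac12|x-y|^2\Big)\,dxdy
\end{equation}
in the class $\cA_m$ of measurable sets $\Omega\subset\R^d$ with $|\Omega|=m$, for potentials of the form
\begin{equation}\label{potential}
W(x)=\begin{cases}
-\log|x|+\kappa(x/|x|)&\text{if } d=2,\\[1mm]
|x|^{2-d}\,\kappa(x/|x|)&\text{if } d\geq3.
\end{cases}
\end{equation}

\begin{assumption}\label{ass}
The profile $\kappa:\Sp\to\R$ is even and integrable.
\end{assumption}

Evenness is not restrictive, since the energy only sees the even part of $\kappa$. The integral in \eqref{energy} converges absolutely if $\Omega$ has finite second moment (see \eqref{L1bound}); otherwise we set $\cI(\Omega)=+\infty$. We write $\kappa_\pm$ for the positive and negative parts of $\kappa$, and $\|\cdot\|_1$ for the norm of $L^1(\Sp)$ with respect to the surface measure $d\omega$.

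The problem was introduced by Cristoferi, Mora and Scardia \cite{CMS}. They assume that $d\in\{2,3\}$, that $\kappa$ and the Fourier transform $\widehat W$ are continuous on $\Sp$, that $\kappa>0$ if $d=3$, and that $\widehat W\geq0$ on $\Sp$. Their Theorems~1.1 and~1.2 then provide a critical mass $m^*\geq0$, positive if $\widehat W>0$, such that there is no minimiser for $m<m^*$, and the unique minimiser is an ellipsoid for all other masses. The sign of $\widehat W$ is essential in their proof: it makes the energy convex, so that every solution of the Euler--Lagrange conditions is a minimiser.

Our main result is that ellipsoids are optimal in every dimension, with no condition on the sign or the regularity of either $\widehat W$ or $\kappa$.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $W$ be as in \eqref{potential} with $\kappa$ satisfying Assumption~\ref{ass}, and set
\begin{equation}\label{msharp}
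m^\sharp:=\frac{2(d-1)}{d}\,\|\kappa_+\|_1+2\,\|\kappa_-\|_1+\pi\delta_{d2}.
\end{equation}
For every mass $m\geq m^\sharp$ the energy $\cI$ has a unique minimiser in $\cA_m$, up to translations, and this minimiser is an ellipsoid. The ratios of its semi-axes tend to one as $m\to+\infty$.
\end{theorem}

Here $\delta_{d2}$ equals $1$ if $d=2$ and $0$ otherwise. None of the three constants in \eqref{msharp} can be lowered.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] Let $K>0$, and let $m$ be smaller than, and sufficiently close to, $\frac{2(d-1)}dK+\pi\delta_{d2}$. Then there is a smooth even profile $\kappa>0$ with $\|\kappa\|_1=K$ such that no ellipsoid minimises $\cI$ in $\cA_m$.
\item[(b)] For every $c<2$ there are a smooth even profile $\kappa\leq0$ and a mass $m>c\|\kappa\|_1+\pi\delta_{d2}$ such that no ellipsoid minimises $\cI$ in $\cA_m$.
\end{enumerate}
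\end{theorem}

It is natural to ask whether the full statement of \cite{CMS} survives without the sign condition, that is, whether a single critical mass separates non-existence from ellipsoids. It does not, for two reasons. First, non-existence can only occur in the convex case.

\begin{theorem}\label{thm:exist}
Let $d\geq2$ and let $W$ be as in \eqref{potential} with $\kappa$ satisfying Assumption~\ref{ass}. If $\widehat W$ is not a nonnegative distribution on $\R^d\setminus\{0\}$, then $\cI$ has a minimiser in $\cA_m$ for every $m>0$.
\end{theorem}

For $d=2,3$, and under the regularity assumed in \cite{CMS}, the existence question is thereby settled for every sign of $\widehat W$ and every mass. Second, as the mass grows, ellipsoids can lose their optimality and later regain it.

\begin{theorem}\label{thm:reentrant}
Let $d\in\{2,3\}$. There are a smooth even profile $\kappa>0$ and masses $0<m_1<m_2<m^\sharp$ with the following property. For $m\leq m_1$ and for $m\geq m^\sharp$ the unique minimiser of $\cI$ in $\cA_m$, up to translations, is an ellipsoid. For $m=m_2$ minimisers exist and none of them is an ellipsoid.
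\end{theorem}

Our last theorem concerns the potential of \cite{MRS,CMMRSV}, which originates in dislocation theory. Its Fourier transform is nonnegative on $\mathbb S^1$ exactly when $|\alpha|\leq1$.

\begin{theorem}\label{thm:disl}
Let $d=2$ and $W(x)=-\log|x|+\alpha x_1^2/|x|^2$ with $\alpha\geq1$. For every $m>0$ the unique minimiser of $\cI$ in $\cA_m$, up to translations, is the ellipse $\{x_1^2/a^2+x_2^2/b^2\leq1\}$, where $0<a<b$ are determined by
\begin{equation}\label{axes}
\pi ab=m,\qquad (b^2-a^2)\big((a+b)^2-2\big)=4\alpha ab.
\end{equation}
\end{theorem}

The case $\alpha\leq-1$ follows by exchanging the coordinates. Together with \cite{CMS}, this gives the minimiser for all $\alpha\in\R$ and $m>0$.

\subsection{Motivation and comparison with the convex case}
For constant $\kappa$ the problem was solved by Burchard, Choksi and Topaloglu \cite{BCT}. For other radial kernels, see Frank and Lieb \cite{FL} on large masses, and \cite{CPT} on small masses with weak repulsion.

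In the anisotropic case most of the literature deals with probability measures rather than sets. If $\widehat W>0$, the optimal measure is uniform on an ellipsoid. This was proved in \cite{CMMRSV,CS2,CS3,MMRSV,Mora} for $d=2,3$, and in \cite{FMMRSV} for $d\leq7$. When $\widehat W$ changes sign the picture is different. For the potential of Theorem~\ref{thm:disl} the optimal measure is the semicircle law on a segment \cite{MRS,CMMRSV}. For general smooth planar profiles, Carrillo and Shu \cite{CS2} showed that the superlevel sets of minimisers have empty interior, and they observed zigzag patterns numerically. To our knowledge, optimal sets have not been determined before for any potential \eqref{potential} with sign-changing Fourier transform.

The mass $m^\sharp$ is optimal among bounds of the form \eqref{msharp}, but it is not the exact threshold of each individual potential. For instance, for $d=3$ and $\kappa>0$ we have $m^\sharp=\frac43\|\kappa\|_1$, whereas the estimate in \cite[Section~4]{CMS} amounts to $m^*\leq\frac13\|\kappa\|_1$ if $\widehat W\geq0$. In the worst case, then, dropping convexity costs exactly a factor of four. We do not determine the shape of the minimisers when they are not ellipsoids.

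\subsection{Method of proof}
Without convexity the Euler--Lagrange conditions do not imply minimality, and we do not use them. We slice the energy along lines instead. In every dimension, a kernel of homogeneity $2-d$ is a superposition of the one-dimensional kernels $|t-s|$, with weight $\kappa$. This is the representation behind the radial mean bodies of Gardner and Zhang \cite{GZ}; see also \cite{HL}. We bound the contribution of each direction from above and from below in terms of the inertia matrix of the competitor, with equality for all ellipsoids (Proposition~\ref{prop:X}). The lower bound uses a special case of the moment-entropy inequalities of \cite{LYZ}, which we prove directly.

As a result, the energy is bounded below by a convex function of the inertia matrix. As in \cite{CMS}, we minimise such a function under a unilateral constraint on the determinant, and show that the constraint is active.

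Theorem~\ref{thm:exist} adapts the infinitesimal concavity argument of \cite{CS2} to density points. The examples in Theorems~\ref{thm:sharp} and~\ref{thm:reentrant} use profiles concentrated near the roots of a finite reflection group. Theorem~\ref{thm:disl} requires a finer planar inequality (Proposition~\ref{prop:complex}), which we obtain from the maximum principle.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the reduction to matrices and the bounds along lines. The five theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:further} we treat planar profiles consisting of one harmonic, and convex energies in dimensions four to seven.

\section{Preliminary results}\label{sec:prelim}

For a kernel $V$ we set $V[\rho]:=\iint V(x-y)\rho(x)\rho(y)\,dxdy$, and we identify sets with their characteristic functions. We write $W_\kappa(x):=|x|^{2-d}\kappa(x/|x|)$ and $W_{\log}(x):=-\log|x|$, so that $W=W_\kappa+\delta_{d2}W_{\log}$. The unit ball is denoted by $B$.

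\subsection{Densities and scaling}
Let $\cA_{m,1}$ be the class of functions $0\leq\rho\leq1$ with integral $m$ and finite second moment, and let $\cA^0_{m,1}$ consist of those with barycentre at the origin. The energy extends to $\cA_{m,1}$ in the obvious way, and
$$
\cI(\rho)=W[\rho]+m\int|x|^2\rho\,dx\qquad\text{for }\rho\in\cA_{m,1}^0.
$$
For sets with $|\Omega|=|B|$ we define
$$
J_m(\Omega):=W[\Omega]+m\int_\Omega|x|^2dx,\qquad D(\Omega):=\int_\Omega|x|^2dx-\int_B|x|^2dx\geq0.
$$
If $R^d|B|=m$, then $\cI(R\Omega)\leq R^{d+2}J_m(\Omega)-\delta_{d2}m^2\log R$, with equality when $\Omega$ has barycentre at the origin. Let $\cE$ be the family of ellipsoids centred at the origin with volume $|B|$. It follows that no ellipsoid minimises $\cI$ in $\cA_m$ if
\begin{equation}\label{beat}
J_m(\Omega)<\inf_{E\in\cE}J_m(E)\quad\text{for some }\Omega\text{ with }|\Omega|=|B|.
\end{equation}

\subsection{Ellipsoids}
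Let $\Mp$ be the cone of positive definite symmetric $d\times d$ matrices. For $M\in\Mp$ and $\rho\in\cA^0_{m,1}$ we set
$$
E_M:=M^{1/2}B,\quad \mu_M:=\frac{\chi_{E_M}}{|E_M|},\quad \theta(M):=\frac{m^2}{|B|^2\det M},\quad M(\rho):=\frac{d+2}{m}\int x\otimes x\,\rho\,dx.
$$
Note that $\theta(M)=1$ means $|E_M|=m$, and in that case $M(\chi_{E_M})=M$. If $\rho$ is replaced by $\rho(A\,\cdot)$ with $\det A>0$, then $m$ and $M=M(\rho)$ are replaced by $m/\det A$ and $A^{-1}MA^{-T}$, and $\theta$ is unchanged. The following fact is classical.

\begin{lemma}\label{lem:bathtub}
If $\rho\in\cA^0_{m,1}$ and $M=M(\rho)$, then $\theta(M)\leq1$, with equality only if $\rho=\chi_{E_M}$.
\end{lemma}

\begin{proof}
We may assume $M=I$. Let $R^d|B|=m$, so that $\theta=R^{2d}$. Then
$$
\frac{dm}{d+2}(1-R^2)=\int(|x|^2-R^2)(\rho-\chi_{RB})\,dx.
$$
The integrand is nonnegative, and it vanishes a.e.\ only if $\rho=\chi_{RB}$.
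\end{proof}

\begin{lemma}\label{lem:criterion}
Let $F\in C^1(\Mp)$ be convex, with $F(M)\to+\infty$ as $\tr M\to+\infty$. Assume that
\begin{equation}\label{lower}
\frac{d+2}{m^2}\,\cI(\rho)\geq F(M(\rho))\qquad\text{for every }\rho\in\cA^0_{m,1},
\end{equation}
and that $F$ has no critical point in $\{\theta<1\}$. Then $F$ has a unique minimiser $M_0$ in $\{\theta\leq1\}$, and $\theta(M_0)=1$. If \eqref{lower} is an equality for $\rho=\chi_{E_{M_0}}$, then $E_{M_0}$ is the unique minimiser of $\cI$ in $\cA_{m,1}$ and in $\cA_m$, up to translations.
\end{lemma}

\begin{proof}
The sets $\{\theta\leq1,\ \tr M\leq C\}$ are compact, so minimisers exist. They satisfy $\theta=1$, since otherwise they would be critical points. The midpoint of two distinct minimisers would be a minimiser with $\theta<1$, by the strict concavity of $\log\det$. Hence $M_0$ is unique.

By Lemma~\ref{lem:bathtub}, $\frac{d+2}{m^2}\cI(\rho)\geq F(M(\rho))\geq F(M_0)$ for every $\rho\in\cA^0_{m,1}$. Equality forces $M(\rho)=M_0$, and then $\rho=\chi_{E_{M_0}}$ by the same lemma.
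\end{proof}

\subsection{The Fourier transform}
We use the convention $\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-i\xi\cdot x}dx$. In this subsection $d\in\{2,3\}$ and $\kappa$ is smooth. Then $\widehat W(\xi)=|\xi|^{-2}\Psi(\xi/|\xi|)$ for $\xi\neq0$, with $\Psi$ smooth and even, and
\begin{equation}\label{inverse}
W(x)=\begin{cases}
\displaystyle-\frac1{2\pi}\int_{\mathbb S^1}\Psi(y)\log|x\cdot y|\,dy+\text{const}&\text{if }d=2,\\[3mm]
\displaystyle\frac1{2\sqrt{2\pi}\,|x|}\int_{\mathbb S^2\cap x^\perp}\Psi\,d\mathcal H^1&\text{if }d=3;
\end{cases}
\end{equation}
see \cite[Lemma~7.1]{CS2} and \cite{CS3}. Conversely, \eqref{inverse} defines a potential of the form \eqref{potential} for every smooth even $\Psi$, provided that $\int\Psi=2\pi$ if $d=2$.

Set $g(M):=(d+2)W[\mu_M]$. By \cite[Section~4]{CMS},
\begin{equation}\label{g}
g(M)=\begin{cases}
\displaystyle-\frac1\pi\int_{\mathbb S^1}\Psi(y)\log(My\cdot y)\,dy+\text{const}&\text{if }d=2,\\[3mm]
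\displaystyle\frac{\sqrt{2\pi}}{|B|}\int_{\mathbb S^2}\Psi(y)(My\cdot y)^{-1/2}\,dy&\text{if }d=3.
\end{cases}
\end{equation}
For $W=W_{\log}$ we have $\Psi\equiv1$, and $g$ is the function
\begin{equation}\label{L}
L(M):=1-4\log\frac{a+b}2,
\end{equation}
where $a,b$ are the semi-axes of $E_M$. The next lemma is a form of the projection argument of Carrillo and Shu.

\begin{lemma}\label{lem:fourier}
If $\Psi\geq0$, then $g$ is convex, $g(M)\geq-C-2\log(1+\tr M)$, and
\begin{equation}\label{fourierbound}
\frac{d+2}{m^2}\,W[\rho]\geq g(M(\rho))\qquad\text{for every }\rho\in\cA^0_{m,1}.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{g}. Let $f_y$ be the density of the image of $\rho/m$ under $x\mapsto x\cdot y$. By \eqref{inverse} for $d=2$, and by Plancherel's theorem in polar coordinates for $d=3$, we have
$$
W[\rho/m]=c\int_{\Sp}\Psi(y)\,e(f_y)\,dy+c'
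$$
with $c>0$. Here $e(f)=-\iint\log|t-s|f(t)f(s)\,dtds$ if $d=2$, and $e(f)=\int f^2dt$ if $d=3$.

The same formula holds for $\mu_M$, where $M=M(\rho)$. Its projection is $f^0_y(t)=c_y(My\cdot y-t^2)_+^{(d-1)/2}$, which has the same mass and second moment as $f_y$. It suffices to show that $e(f_y)\geq e(f_y^0)$. For $d=2$ this holds because the semicircle law $f^0_y$ minimises the sum of $e$ and a multiple of the second moment among probability measures \cite{ST}. For $d=3$ we integrate the inequality $f_y^2-(f_y^0)^2\geq2c_y(My\cdot y-t^2)(f_y-f_y^0)$.
\end{proof}

\subsection{The potential along lines}
We return to $d\geq2$ and $\kappa\in L^1(\Sp)$. For $\rho\in\cA_{m,1}$ and $v\in\R^d\setminus\{0\}$ let
$$
\gamma(x):=\int\rho(y)\rho(y+x)\,dy,\qquad X_v(\rho):=\int_\R|r|\,\gamma(rv)\,dr.
$$
The function $v\mapsto X_v(\rho)$ is homogeneous of degree $-2$, and it is continuous if $\rho$ has bounded support. Polar coordinates and Fubini's theorem give
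\begin{align}
W_\kappa[\rho]&=\frac12\int_{\Sp}\kappa(\omega)X_\omega(\rho)\,d\omega,\label{polar}\\
X_\omega(\rho)&=\int_{\omega^\perp}\iint_{\R^2}|t-s|\,\rho(z+t\omega)\rho(z+s\omega)\,dtds\,dz\qquad\text{for }\omega\in\Sp.\label{slices}
\end{align}

\begin{lemma}\label{lem:1d}
Let $f:\R\to[0,1]$ have finite integral $\ell$ and finite second moment, and let $c\in\R$. Then
$$
\frac{\ell^3}3\leq\iint|t-s|f(t)f(s)\,dtds\leq4\int(t-c)^2f(t)\,dt.
$$
Both inequalities are equalities if $f$ is the characteristic function of an interval centred at $c$.
\end{lemma}

\begin{proof}
Let $\tau:(-\ell/2,\ell/2)\to\R$ be the nondecreasing map that pushes the Lebesgue measure forward to $f\,dt$. Since $f\leq1$, the function $w(u):=\tau(u)-c-u$ is nondecreasing, and so $\int uw\,du\geq0$. The middle term equals $4\int u\tau\,du=\ell^3/3+4\int uw\,du$. The right-hand side equals $\ell^3/3+8\int uw\,du+4\int w^2du$. For an interval centred at $c$ we have $w=0$.
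\end{proof}

In particular $X_\omega(\rho)\leq4\int(x\cdot\omega)^2\rho\,dx$, and therefore
\begin{equation}\label{L1bound}
W_{|\kappa|}[\rho]\leq2\|\kappa\|_1\int|x|^2\rho\,dx.
\end{equation}
For $\omega\in\Sp$ and $M\in\Mp$ we define
\begin{align}
r_\omega(M)&:=\frac1{M^{-1}\omega\cdot\omega}=\min\{Mw\cdot w:\ w\cdot\omega=1\},\label{r}\\
p_\omega(M)&:=\theta(M)\,r_\omega(M)=\frac{m^2}{|B|^2\det(M|_{\omega^\perp})},\label{p}
\end{align}
where $M|_{\omega^\perp}$ is the restriction of the quadratic form $M$ to $\omega^\perp$. By \eqref{r}, the function $r_\omega$ is concave and homogeneous of degree one, and $r_\omega(M)\leq M\omega\cdot\omega$. By \eqref{p} and the concavity of $\log\det$, the function $p_\omega$ is convex. It is also nonincreasing and homogeneous of degree $1-d$.

\begin{prop}\label{prop:X}
Let $\rho\in\cA^0_{m,1}$, $M=M(\rho)$ and $\omega\in\Sp$. Then
\begin{equation}\label{Xbounds}
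\frac{4m}{d+2}\,p_\omega(M)\leq X_\omega(\rho)\leq\frac{4m}{d+2}\,r_\omega(M).
\end{equation}
Both inequalities are equalities if $\rho=\chi_{E_M}$.
\end{prop}

\begin{proof}
By homogeneity, \eqref{Xbounds} says that
$$
\theta(M)\leq\frac{d+2}{4m}\,(M^{-1}v\cdot v)\,X_v(\rho)\leq1\qquad\text{for all }v\neq0.
$$
Since $X_v(\rho(A\,\cdot))=X_{Av}(\rho)/\det A$, this statement is invariant under linear changes of variables. We may thus assume that $M=I$, so that $m=\sqrt\theta\,|B|$. The upper bound is then $X_\omega(\rho)\leq4\int(x\cdot\omega)^2\rho\,dx=4m/(d+2)$.

For the lower bound, set for $z\in\omega^\perp$
$$
\ell(z):=\int_\R\rho(z+t\omega)\,dt,\qquad\ell_0(z):=2\sqrt\theta\,(1-|z|^2)_+^{1/2}.
$$
The function $\ell_0$ is the projection of $\sqrt\theta\,\chi_B$, so it has the same mass and second moments as $\ell$. Moreover
$$
\tfrac13\ell^3\geq\tfrac13\ell_0^3+4\theta(1-|z|^2)(\ell-\ell_0).
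$$
Indeed, for $|z|<1$ this is the convexity of $\ell^3$, and for $|z|\geq1$ the right-hand side is nonpositive. The last term has zero integral. Hence, by \eqref{slices} and Lemma~\ref{lem:1d},
$$
X_\omega(\rho)\geq\frac13\int\ell^3dz\geq\frac13\int\ell_0^3\,dz=4\theta^{3/2}\int_B(x\cdot\omega)^2dx=\theta\,\frac{4m}{d+2}.
$$
For an ellipsoid we have $\theta=1$, and the two bounds coincide.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The case of large mass: Proof of Theorem~\ref{thm:main}}
Let $m\geq m^\sharp$.

\smallskip\noindent
\textbf{Step 1: A convex lower bound.} With $L$ as in \eqref{L}, define
$$
F(M):=\tr M+\frac2m\int_{\Sp}\big(\kappa_+(\omega)\,p_\omega(M)-\kappa_-(\omega)\,r_\omega(M)\big)\,d\omega+\delta_{d2}L(M).
$$
This function is smooth and convex on $\Mp$. By \eqref{polar}, Proposition~\ref{prop:X}, and Lemma~\ref{lem:fourier} applied to $W_{\log}$, it satisfies \eqref{lower}, with equality for all centred ellipsoids of mass $m$.

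Since $r_\omega(M)\leq M\omega\cdot\omega$, the term containing $\kappa_-$ is at least $-\eta\tr M$, where
$$
\eta:=\frac2m\max_{|e|=1}\int_{\Sp}\kappa_-(\omega)(e\cdot\omega)^2\,d\omega.
$$
We have $\eta<1$, because $m\geq2\|\kappa_-\|_1$ and $(e\cdot\omega)^2<1$ for a.e.\ $\omega$. Therefore $F(M)\to+\infty$ as $\tr M\to+\infty$.

\smallskip\noindent
\textbf{Step 2: $F$ has no critical point in $\{\theta<1\}$.} Let $\theta(M)<1$. Let $\lambda$ be the largest eigenvalue of $M$ and let $t$ be the arithmetic mean of the remaining $d-1$ eigenvalues. We differentiate $F$ at $M$ in the direction
$$
H:=M-\frac{d-1}d\,tI,\qquad\text{which satisfies }\tr H=\lambda.
$$
Since $\nabla r_\omega(M)\cdot I=r_\omega(M)^2|M^{-1}\omega|^2>0$, homogeneity gives
\begin{equation}\label{d1}
\nabla r_\omega(M)\cdot H<r_\omega(M)\leq\lambda.
\end{equation}
Next, $\nabla p_\omega(M)\cdot M=(1-d)p_\omega(M)$, so by convexity $\nabla p_\omega(M)\cdot tI\leq p_\omega(tI)-d\,p_\omega(M)$. The arithmetic-geometric mean inequality gives $\det M\leq\lambda t^{d-1}$. Hence
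\begin{equation}\label{d2}
\nabla p_\omega(M)\cdot H\geq-\frac{d-1}d\,p_\omega(tI)=-\frac{d-1}d\,\theta(M)\frac{\det M}{t^{d-1}}>-\frac{d-1}d\,\lambda.
\end{equation}
If $d=2$, write $\lambda=a^2$ and $t=b^2$. Then $\pi ab>m$, and $H=\operatorname{diag}(a^2-b^2/2,\,b^2/2)$ in an eigenbasis of $M$. By \eqref{L},
\begin{equation}\label{d3}
\nabla L(M)\cdot H=-2+\frac ba\geq-\frac ab=-\frac{\lambda}{ab}>-\frac\pi m\,\lambda.
\end{equation}
Adding up \eqref{d1}--\eqref{d3}, we obtain $\nabla F(M)\cdot H>\lambda(1-m^\sharp/m)\geq0$, except in the trivial case $W=0$, where $\nabla F(M)\cdot H=\lambda>0$. By Lemma~\ref{lem:criterion}, the unique minimiser of $\cI$ is an ellipsoid $E_{M_0}$, up to translations.

\smallskip\noindent
\textbf{Step 3: The limit $m\to+\infty$.} Let $R^d|B|=m$ and $s:=\tr M_0/R^2$. If $d=2$, then $L(M_0)-L(R^2I)\geq-2\log(s/2)\geq-s$ and $R^2=m/\pi$. Since $0\leq r_\omega(M_0)\leq\tr M_0$, the inequality $F(M_0)\leq F(R^2I)$ yields, in every dimension,
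$$
s\Big(1-\frac{2\|\kappa\|_1+\pi}m\Big)\leq d+\frac{2\|\kappa\|_1}m.
$$
The matrices $M_0/R^2$ are therefore bounded, and each of their limit points has determinant one and trace at most $d$. By the arithmetic-geometric mean inequality, they converge to $I$. \qed

\subsection{Existence in the non-convex case: Proof of Theorem~\ref{thm:exist}}\

\smallskip\noindent
\textbf{Step 1: There is a minimiser in $\cA_{m,1}$.} Given $\ep>0$, write $\kappa=\kappa'+\kappa''$ with both terms even, $\kappa'$ bounded and $\|\kappa''\|_1\leq\ep$. Set $W':=W-W_{\kappa''}$. Then $|W'(x)|$ is bounded by $C_\ep(1+|x|)$ plus a function in $L^1(\R^d)$. By \eqref{L1bound}, $|W_{\kappa''}[\rho]|\leq2\ep\sigma$, where $\sigma:=\int|x|^2\rho\,dx$. Choosing $\ep=m/4$, we get $\cI(\rho)\geq m\sigma/2-C(1+\sqrt\sigma)$ on $\cA^0_{m,1}$.

Thus a minimising sequence $(\rho_k)\subset\cA^0_{m,1}$ has bounded second moments, and a subsequence converges weakly$^*$ in $L^\infty$ to some $\rho\in\cA^0_{m,1}$. For each $\ep$ we have $W'[\rho_k]\to W'[\rho]$. Indeed, $W'(x-y)$ is integrable on $RB\times RB$, and the complement of this set contributes $O(1/R)$ uniformly in $k$. Letting $\ep\to0$ we find $W[\rho_k]\to W[\rho]$. The second moment is lower semicontinuous, so $\rho$ is a minimiser.

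\smallskip\noindent
\textbf{Step 2: $\rho$ is a characteristic function.} By assumption $\langle\widehat W,\psi\rangle<0$ for some nonnegative $\psi\in C_c^\infty(\R^d\setminus\{0\})$, which we may take even. Let $\eta\in C_c^\infty(\R^d\setminus\{0\})$ be real, even and equal to one on the support of $\psi$, and define $\phi$ by $\widehat\phi=\eta\sqrt{\psi+\ep}$. Then $\phi$ is a real Schwartz function with zero integral, and for small $\ep>0$
$$
W[\phi]=(2\pi)^{d/2}\langle\widehat W,\psi+\ep\eta^2\rangle<0.
$$
Suppose that $U:=\{\delta<\rho<1-\delta\}$ has positive measure for some $\delta>0$. Let $x_0$ be a density point of $U$ and let $U_r:=(U-x_0)/r$. Along a sequence $r\to0$ we have $\chi_{U_r}\to1$ a.e. Hence there are constants $c_r\to0$ such that $\phi_r:=(\phi-c_r\chi_B)\chi_{U_r}$ has zero integral, and $W[\phi_r]\to W[\phi]$ by dominated convergence.

Fix $r$ with $W[\phi_r]<0$ and let $h(x):=\phi_r((x-x_0)/r)$. For small $t>0$ we have $\rho\pm th\in\cA_{m,1}$, and since $\int h\,dx=0$,
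$$
\cI(\rho+th)+\cI(\rho-th)-2\cI(\rho)=2t^2\bigg(r^{d+2}W[\phi_r]-\Big|\int xh\,dx\Big|^2\bigg)<0.
$$
This contradicts the minimality of $\rho$. So $\rho=\chi_\Omega$, and $\Omega$ minimises $\cI$ in $\cA_m$. \qed

\subsection{Optimality of the constants: Proof of Theorem~\ref{thm:sharp}}
Let $\sigma_\omega x:=x-2(x\cdot\omega)\omega$ be the reflection across $\omega^\perp$. We first compute the second variation at the ball.

\begin{lemma}\label{lem:second}
Let $\kappa$ be smooth and even, with $\int\kappa\,d\omega=K$ and $\int\kappa\,\omega\otimes\omega\,d\omega=\frac KdI$. Let $u$ be smooth on $\Sp$, with $\int u=0$ and $\int u^2=1$. For small $\ep$ set $\Omega_\ep:=\{r\omega:\ r\geq0,\ r^d<1+d\ep u(\omega)\}$. Then $|\Omega_\ep|=|B|$, $D(\Omega_\ep)=\ep^2+o(\ep^2)$, and
$$
W_\kappa[\Omega_\ep]-W_\kappa[B]=\ep^2\bigg(-\frac{d-2}dK+\int_{\Sp}\kappa(\omega)\,\langle u,u\circ\sigma_\omega\rangle_{L^2}\,d\omega\bigg)+o(\ep^2).
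$$
If $d=2$ and $u$ is a spherical harmonic of degree $n$, then
$$
W_{\log}[\Omega_\ep]-W_{\log}[B]=-\pi\Big(1-\frac1n\Big)\ep^2+o(\ep^2).
$$
\end{lemma}

\begin{proof}
The first two claims follow by integration in polar coordinates. Let $h:=\chi_{\Omega_\ep}-\chi_B$, so that
$$
W_\kappa[\Omega_\ep]-W_\kappa[B]=2\int(W_\kappa*\chi_B)h\,dx+W_\kappa[h].
$$
For $x\in B$, polar coordinates centred at $x$ give
$$
2(W_\kappa*\chi_B)(x)=\int_{\Sp}\kappa(\omega)\big(1-|x|^2+2(x\cdot\omega)^2\big)\,d\omega=K\Big(1-\frac{d-2}d|x|^2\Big).
$$
Since $W_\kappa*\chi_B\in C^1(\R^d)$, this formula holds on the support of $h$ up to an error $o(\ep)$. As $\int h=0$ and $\int|h|=O(\ep)$, the linear term equals $-\frac{d-2}dKD(\Omega_\ep)+o(\ep^2)$.

On each ray $h$ has constant sign and $\int_0^\infty h(r\omega)r^{d-1}dr=\ep u(\omega)$. Moreover $|r\omega-r'\omega'|\geq\frac12|\omega-\omega'|$ for $r,r'\geq\frac12$. By dominated convergence,
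$$
\ep^{-2}W_\kappa[h]\to\int_{\Sp}\int_{\Sp}W_\kappa(x-y)u(x)u(y)\,dydx.
$$
For fixed $x$ we substitute $y=\sigma_\omega x$. The map $\omega\mapsto y$ is two-to-one with Jacobian $2|x-y|^{d-2}$, and $x-y$ is parallel to $\omega$. The limit therefore equals $\int\kappa(\omega)\langle u,u\circ\sigma_\omega\rangle\,d\omega$.

The argument for $W_{\log}$ is the same, using $2W_{\log}*\chi_B=\pi(1-|x|^2)$ in $B$ and $-\log|1-e^{i\varphi}|=\sum_{k\geq1}k^{-1}\cos k\varphi$.
\end{proof}

We now fix directions $\omega_1,\dots,\omega_n$. If $d\geq3$, we take $n=d$ and $\omega_k=e_k$. If $d=2$, we take any $n\geq3$ and $\omega_k=(\cos\frac{k\pi}n,\sin\frac{k\pi}n)$. We call a profile $\kappa_1$ \emph{symmetric} if it is smooth and nonnegative, has integral one, and is invariant under all orthogonal maps preserving $\{\pm\omega_1,\dots,\pm\omega_n\}$. These maps act irreducibly on $\R^d$, so $\int\kappa_1\,\omega\otimes\omega\,d\omega=I/d$.

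Let $u$ be the multiple of $\prod_k(x\cdot\omega_k)$ with $\int_{\Sp} u^2=1$. If $d=2$, it is proportional to $\sin(n(\varphi+\pi/2))$, where $\varphi$ is the polar angle. In every dimension $u\circ\sigma_{\omega_k}=-u$ for all $k$. Hence
\begin{equation}\label{concentrate}
\int_{\Sp}\kappa_1(\omega)\langle u,u\circ\sigma_\omega\rangle\,d\omega\to-1\qquad\text{as $\kappa_1$ concentrates on }\{\pm\omega_1,\dots,\pm\omega_n\}.
\end{equation}

\begin{lemma}\label{lem:ellipsoids}
There is $\tau_d\in\big(0,\frac{2(d-1)}d\big)$, depending only on $d$, such that
$$
W_{\kappa_1}[E]-W_{\kappa_1}[B]\geq-\tau_dD(E)
$$
for every symmetric profile $\kappa_1$ and every $E\in\cE$. If $d=2$, then also $W_{\log}[E]-W_{\log}[B]\geq-\frac\pi2D(E)$.
\end{lemma}

\begin{proof}
Let $E=E_M$ with $\det M=1$, and set $T:=\tr M/d$ and $h:=\int\kappa_1r_\omega(M)\,d\omega$. Then $D(E)=\frac{d|B|}{d+2}(T-1)$, and $W_{\kappa_1}[E]=\frac{2|B|}{d+2}h$ by \eqref{polar} and Proposition~\ref{prop:X}. We thus need $1-h\leq c_d(T-1)$ for some $c_d<d-1$.

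Let $d\geq3$. By Jensen's inequality $h\geq1/S$, where $S:=\tr M^{-1}/d$. The ratio $(1-1/S)/(T-1)$ is continuous on $\{\det M=1\}\setminus\{I\}$. It is smaller than $d-1$ there, because $S\leq T^{d-1}$ by Maclaurin's inequality and $1-T^{1-d}<(d-1)(T-1)$. It tends to $0$ at infinity. It tends to $1$ at $I$, since for eigenvalues $e^{s_i}$ with $\sum s_i=0$ both $T-1$ and $S-1$ are asymptotic to $\sum s_i^2/(2d)$. Its supremum is therefore smaller than $d-1$.

Let $d=2$. Let $a\geq b$ be the semi-axes of $E$ and $q:=(a-b)/(a+b)$. Then $T-1=2q^2/(1-q^2)$, and $r_\omega(M)=\sum_{k\in\mathbb Z}q^{|k|}e^{2ik\varphi}$, where $\varphi$ is the angle between $\omega$ and the major axis. Averaging over rotations by multiples of $\pi/n$ leaves the Poisson kernel of radius $q^n$. Hence $h\geq(1-q^n)/(1+q^n)\geq1-2q^3$, and
$$
1-h\leq q(1-q^2)(T-1)\leq\tfrac12(T-1).
$$
Finally, by \eqref{L}, $W_{\log}[E]-W_{\log}[B]=-\frac{\pi^2}2\log\frac{T+1}2\geq-\frac{\pi^2}4(T-1)=-\frac\pi2D(E)$.
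\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Set $\bar m:=\frac{2(d-1)}dK+\pi\delta_{d2}$ and let $\tau_dK+\frac\pi2\delta_{d2}\leq m<\bar m$. Take $\kappa=K\kappa_1$ with $\kappa_1>0$ symmetric. By Lemma~\ref{lem:ellipsoids}, $B$ minimises $J_m$ in $\cE$. By Lemma~\ref{lem:second} and \eqref{concentrate}, the limit of $\ep^{-2}(J_m(\Omega_\ep)-J_m(B))$ as $\ep\to0$ can be made arbitrarily close to $m-\bar m+\delta_{d2}\pi/n$ by concentrating $\kappa_1$. This number is negative, provided that $n$ is chosen large when $d=2$. So \eqref{beat} holds.
\end{proof}

For part (b), and again for Theorem~\ref{thm:reentrant}, we use the following perturbation lemma.

\begin{lemma}\label{lem:stable}
Let $\kappa_1$ be smooth and even, and let $\tau>0$. Assume that a bounded set $\Omega$ with $|\Omega|=|B|$ satisfies
\begin{equation}\label{strict}
W_{\kappa_1}[\Omega]+\tau\int_\Omega|x|^2dx<\inf_{E\in\cE}\Big(W_{\kappa_1}[E]+\tau\int_E|x|^2dx\Big).
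\end{equation}
Let $W_0$ be of the form \eqref{potential} with a smooth profile. Then there is $\tau'>\tau$ such that, for all large $\Lambda$, no ellipsoid minimises the energy with potential $W=W_0+\Lambda W_{\kappa_1}$ in $\cA_{\Lambda\tau'}$.
\end{lemma}

\begin{proof}
Choose $\tau'>\tau$ so that \eqref{strict} remains true with $\tau'$ in place of $\tau$ on the left-hand side only. As $\Lambda\to\infty$, the quantity $\Lambda^{-1}J_{\Lambda\tau'}(\Omega)$ converges to this new left-hand side. By \eqref{L1bound} and \eqref{L}, $W_0[E]\geq-C\int_E|x|^2dx$ on $\cE$. Hence $\Lambda^{-1}\inf_\cE J_{\Lambda\tau'}$ is at least the right-hand side of \eqref{strict} when $\Lambda(\tau'-\tau)\geq C$. This gives \eqref{beat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
For small $\delta>0$ let $A:=\operatorname{diag}(1,\delta,\dots,\delta)$. Let $v$ range over the vectors $e_1$ and $e_1\pm e_j$ with $2\leq j\leq d$. Set $\omega_v:=v/|v|$, $c_{e_1}:=1-(d-1)\delta^2$ and $c_{e_1\pm e_j}:=\delta^2/2$, so that $\sum_vc_v(x\cdot v)^2=|Ax|^2$. Let $\nu$ be the even measure on $\Sp$ that gives total mass $c_v|v|^4/(2|Av|^2)$ to the pair $\pm Av/|Av|$. Then $\nu(\Sp)\to\frac12$ as $\delta\to0$.

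For bounded $\Omega=AU$ we have $X_{Av}(\Omega)=\det A\,X_v(U)$. Hence, for $\tau\in(0,1)$,
\begin{equation}\label{atomic}
-\frac12\int X_\omega(\Omega)\,d\nu(\omega)+\tau\int_\Omega|x|^2dx=\det A\,\Big(N(U)-(1-\tau)\int_U|Ax|^2dx\Big),
\end{equation}
where
$$
N(U):=\sum_vc_v|v|^2\Big(\int_U(x\cdot\omega_v)^2dx-\frac14X_{\omega_v}(U)\Big).
$$
We consider sets $U$ of volume $|B|/\det A$. Let $Q$ be the centred coordinate cube of this volume. It is convex and invariant under each $\sigma_{\omega_v}$, so $N(Q)=0$ by Lemma~\ref{lem:1d}.

For an ellipsoid $U=E_M$, the bracket in the definition of $N$ equals $\frac{|U|}{d+2}(M\omega_v\cdot\omega_v-r_{\omega_v}(M))$. Let $z_v$ be the component of $M\omega_v$ orthogonal to $\omega_v$. Taking $w=\omega_v-z_v/\tr M$ in \eqref{r}, we get
$$
M\omega_v\cdot\omega_v-r_{\omega_v}(M)\geq\frac{|z_v|^2}{\tr M}.
$$
The quadratic form $M\mapsto\sum_v|z_v|^2$ vanishes only if every $v$ is an eigenvector of $M$, that is, only on multiples of $I$. So if $M/\tr M$ lies outside a fixed neighbourhood of $I/d$, then $N(U)\geq c'\int_U|Ax|^2dx$ for some $c'>0$.

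The integral of $|Ax|^2$ is strictly larger on $Q$ than on the centred ball of the same volume, since both sets have isotropic second moments. If the neighbourhood is small, the remaining ellipsoids therefore satisfy $\int_U|Ax|^2dx\leq\beta$ for a constant $\beta<\int_Q|Ax|^2dx$. They also satisfy $N(U)\geq0$. Consequently, for $1-c'<\tau<1$, the value of \eqref{atomic} at $\Omega=AQ$ is strictly smaller than its infimum over $\cE$.

Let $-\kappa_1$ be the average of the rotations of $\nu$ against a smooth probability density on $SO(d)$ concentrated near the identity. Since $\cE$ is rotation invariant, this averaging does not decrease the infimum over $\cE$. Since $\omega\mapsto X_\omega(AQ)$ is continuous, it changes the value at $AQ$ as little as we wish. Thus \eqref{strict} holds. Lemma~\ref{lem:stable} with $W_0=\delta_{d2}W_{\log}$ gives examples with $\|\kappa\|_1=\Lambda\nu(\Sp)$ and $m>\Lambda\tau$. To conclude we take $\delta$ small, then $\tau$ close to one, and then $\Lambda$ large.
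\end{proof}

\subsection{Absence of a single threshold: Proof of Theorem~\ref{thm:reentrant}}\

\smallskip\noindent
\textbf{Step 1: The potential.} Take $n=3$. Let $e:=e_1$ if $d=2$, and $e:=(1,1,1)/\sqrt3$ if $d=3$, so that $e\cdot\omega_k\neq0$ for all $k$. Let $\kappa_1$ be a symmetric profile supported in a small neighbourhood of the points $\pm\omega_k$. Then $(e\cdot\omega)^2\geq s_0>0$ on its support. Moreover \eqref{strict} holds with $\tau=\tau_d$, by Lemmas~\ref{lem:second} and~\ref{lem:ellipsoids} and by \eqref{concentrate}.

Let $\Psi\geq0$ be a smooth function of $(y\cdot e)^2$, positive on $e^\perp$, supported in $\{(y\cdot e)^2\leq\frac1{2d}\}$, and with $\int_{\Sp}\Psi=2\pi$. Define $W_0$ by \eqref{inverse}. Its profile is smooth and positive: for $d=2$ we choose the constant accordingly, and for $d=3$ every great circle meets $e^\perp$.

By Lemma~\ref{lem:stable} we can fix $\Lambda>0$ and $m_2>0$ such that, for $W:=W_0+\Lambda W_{\kappa_1}$, no ellipsoid minimises $\cI$ in $\cA_{m_2}$.

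\smallskip\noindent
\textbf{Step 2: Small masses.} Let $g$ be the function \eqref{g} associated with $W_0$, and set
$$
F(M):=\tr M+g(M)+\frac{2\Lambda}m\int_{\Sp}\kappa_1(\omega)\,p_\omega(M)\,d\omega.
$$
By Lemma~\ref{lem:fourier} and Proposition~\ref{prop:X}, $F$ is convex, tends to $+\infty$ with $\tr M$, and satisfies \eqref{lower} with equality for ellipsoids. In view of Lemma~\ref{lem:criterion}, it suffices to show that $F$ has no critical point if $m$ is small. The constants below do not depend on $m$.

Suppose that a critical point exists. The set of critical points is convex. It is invariant under $x_2\mapsto-x_2$ if $d=2$, and under permutations of the coordinates if $d=3$. By averaging we find a critical point of the form $M=a\,e\otimes e+b(I-e\otimes e)$. At this point $I=N+N'$, where
$$
N:=-\nabla g(M)=c\int_{\Sp}\frac{\Psi(y)\,y\otimes y}{(My\cdot y)^{d/2}}\,dy,\qquad N':=-\frac{2\Lambda}m\int_{\Sp}\kappa_1\nabla p_\omega(M)\,d\omega
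$$
are positive semidefinite. Hence $\tr N\leq d$. By the choice of the support of $\Psi$ we have $Ne\cdot e\leq\frac1{2d}\tr N\leq\frac12$, and so $N'e\cdot e\geq\frac12$.

Set $Z:=b^{d-1}\max\{a,b\}$ and $s:=(e\cdot\omega)^2$. We have $\det(M|_{\omega^\perp})=b^{d-2}(bs+a(1-s))$ and $(bs+a(1-s))^2\geq s^2(1-s)\,b\max\{a,b\}$. Differentiating \eqref{p} with respect to $a$, we obtain
$$
\frac12\leq N'e\cdot e=\frac{2\Lambda m}{|B|^2}\int_{\Sp}\frac{\kappa_1(\omega)\,(1-s)}{b^{d-2}(bs+a(1-s))^2}\,d\omega\leq\frac{Cm}Z.
$$
On the other hand, fix $\eta\in(0,1)$ such that $\Psi$ has a positive lower bound on $\{(y\cdot e)^2\leq\eta\}$. The band $\{(y\cdot e)^2\leq\eta b/\max\{a,b\}\}$ has measure at least $c\,(b/\max\{a,b\})^{1/2}$, and $My\cdot y\leq2b$ on it. Therefore $d\geq\tr N\geq cZ^{-1/2}$. The two bounds on $Z$ are incompatible for $m\leq m_1$, if $m_1>0$ is small enough.

\smallskip\noindent
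\textbf{Step 3: Conclusion.} By Step~2 and Theorem~\ref{thm:main}, the unique minimiser is an ellipsoid for $m\leq m_1$ and for $m\geq m^\sharp$. In particular $m_1<m_2<m^\sharp$. The results of \cite{CMS} recalled in the introduction exclude this behaviour when $\widehat W\geq0$. Hence Theorem~\ref{thm:exist} applies, and there is a minimiser of mass $m_2$. \qed

\subsection{The dislocation potential: Proof of Theorem~\ref{thm:disl}}
We identify $\R^2$ with $\mathbb C$, and write $\varphi=\arg(x-y)$ in double integrals.

\begin{prop}\label{prop:complex}
Let $d=2$ and $\rho\in\cA_{m,1}$. For $|\zeta|<1$ set
$$
G(\zeta):=\iint\frac{e^{2i\varphi}+\zeta}{e^{2i\varphi}-\zeta}\,\rho(x)\rho(y)\,dxdy-m^2-2\pi\zeta\int\bar x^2\rho\,dx.
$$
Then
\begin{equation}\label{schwarz}
|G(\zeta)|\leq|\zeta|\Big(2\pi\int|x|^2\rho\,dx-m^2\Big).
\end{equation}
\end{prop}

\begin{proof}
By approximation in $L^1((1+|x|^2)dx)$ we may assume that $\rho\in C_c^\infty(\R^2)$. In polar coordinates the double integral equals
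$$
\Phi(\zeta):=\int_{-\pi/2}^{\pi/2}\frac{e^{2i\varphi}+\zeta}{e^{2i\varphi}-\zeta}\,X_{e^{i\varphi}}(\rho)\,d\varphi,
$$
which is the Schwarz integral of a smooth function. So $G$ is holomorphic in the unit disc and continuous on its closure, and $G(0)=0$. Replacing $\rho$ by $\rho(e^{i\psi}\,\cdot)$ replaces $G(\zeta)$ by $G(e^{2i\psi}\zeta)$. By the maximum principle and the Schwarz lemma, it is thus enough to prove \eqref{schwarz} at $\zeta=1$.

Let $\ell(z):=\int\rho(t,z)\,dt$, let $c(z)$ be the barycentre of $\rho(\cdot,z)$ (zero if $\ell(z)=0$), and let
$$
j(z):=\mathrm{p.v.}\!\int\frac{\ell(z')}{z-z'}\,dz',\qquad X:=X_{e_1}(\rho).
$$
Then $\operatorname{Re}\Phi(1)=\pi X$, and
\begin{align*}
-\operatorname{Im}\Phi(1)&=\mathrm{p.v.}\!\int_{-\pi/2}^{\pi/2}\cot\varphi\;X_{e^{i\varphi}}(\rho)\,d\varphi=\int_{\R^2}\frac{x_1}{2x_2}\big(\gamma(x_1,x_2)-\gamma(x_1,-x_2)\big)\,dx\\
&=\lim_{\ep\to0}\iint_{|x_2-y_2|>\ep}\frac{x_1-y_1}{x_2-y_2}\,\rho(x)\rho(y)\,dxdy=2\int cj\ell\,dz.
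\end{align*}
We use two identities familiar from the theory of free Fisher information \cite{V}:
\begin{equation}\label{hilbert}
\int zj\ell\,dz=\frac{m^2}2,\qquad\int j^2\ell\,dz=\frac{\pi^2}3\int\ell^3dz.
\end{equation}
The first follows by symmetrisation. The second is the imaginary part of $\int(j-i\pi\ell)^3dz=0$, which holds because $j-i\pi\ell$ is the boundary value of a holomorphic function in the upper half-plane that is $O(1/|z|)$ at infinity.

Now set
$$
P_1:=4\pi\int x_1^2\rho\,dx-\pi X,\qquad P_2:=\pi X-2m^2+4\pi\int x_2^2\rho\,dx.
$$
The upper bound of Lemma~\ref{lem:1d}, applied with $c=c(z)$, and the lower bound, combined with \eqref{hilbert}, give respectively
$$
P_1\geq4\pi\int c^2\ell\,dz,\qquad P_2\geq\frac1\pi\int(j-2\pi z)^2\ell\,dz.
$$
On the other hand,
$$
\operatorname{Re}G(1)=\frac{P_2-P_1}2,\qquad\operatorname{Im}G(1)=-2\int c\,(j-2\pi z)\,\ell\,dz.
$$
By the Cauchy--Schwarz inequality $(\operatorname{Im}G(1))^2\leq P_1P_2$. Hence $|G(1)|\leq(P_1+P_2)/2=2\pi\int|x|^2\rho\,dx-m^2$.
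\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disl}]
Let $Y(\rho):=\iint\cos^2\varphi\;\rho(x)\rho(y)\,dxdy$.

\smallskip\noindent
\textbf{Step 1: A sharp bound for the anisotropic term.} We claim that
\begin{equation}\label{Ybound}
Y(\rho)\geq\frac{m^4}{m^2+4\pi\int x_2^2\rho\,dx}\qquad\text{for every }\rho\in\cA_{m,1}.
\end{equation}
For $\beta>0$, $\beta\neq1$, apply Proposition~\ref{prop:complex} to $\tilde\rho(x):=\rho(\sqrt\beta\,x_1,x_2/\sqrt\beta)$ at the point $q:=(1-\beta)/(1+\beta)$. Since
$$
\operatorname{Re}\frac{e^{2i\varphi}+q}{e^{2i\varphi}-q}=\frac1{\beta\cos^2\varphi+\beta^{-1}\sin^2\varphi},
$$
the real part of the double integral is $\beta^{-1}Y(\rho)+\beta(m^2-Y(\rho))$. The lower bound on $\operatorname{Re}G(q)/q$ given by \eqref{schwarz} then reads
$$
\frac{(1+\beta)^2}\beta\,Y(\rho)-(1+\beta)m^2\geq m^2-4\pi\beta\int x_2^2\rho\,dx.
$$
With $s:=\beta/(1+\beta)$, this is
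$$
Y(\rho)\geq2sm^2-s^2\Big(m^2+4\pi\int x_2^2\rho\,dx\Big).
$$
By continuity it holds for all $s\in(0,1)$, and optimising in $s$ gives \eqref{Ybound}.

For $\rho=\chi_{E_M}$ with $M=\operatorname{diag}(a^2,b^2)$, formula \eqref{polar} and Proposition~\ref{prop:X} give $Y(\rho)=m^2a/(a+b)$. Since $4\pi\int x_2^2\rho\,dx=m^2b/a$, equality holds in \eqref{Ybound} for these ellipses.

\smallskip\noindent
\textbf{Step 2: Conclusion.} The potential with $\alpha=1$ has $\Psi(y)=2y_2^2\geq0$. Let $g$ be the corresponding function \eqref{g}, and set
$$
F(M):=\tr M+g(M)+\frac{4(\alpha-1)m}{m+\pi M_{22}}.
$$
This function is convex, tends to $+\infty$ with $\tr M$, and is even in $M_{12}$. By Lemma~\ref{lem:fourier} and Step~1 it satisfies \eqref{lower}, with equality for ellipses with diagonal $M$.

If $F$ had a critical point, it would have a diagonal one, by convexity and symmetry. For $M=\operatorname{diag}(a^2,b^2)$ we have
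$$
F=a^2+b^2+1-4\log\frac{a+b}2+\frac{4a}{a+b}+\frac{4(\alpha-1)m}{m+\pi b^2}.
$$
The derivative $\partial_aF=2a-4a/(a+b)^2$ vanishes only if $(a+b)^2=2$, and in that case $\partial_bF\leq2b-2(a+b)-2a<0$. So there are no critical points and Lemma~\ref{lem:criterion} applies. The matrix $M_0$ is diagonal by uniqueness, and hence $E_{M_0}$ is the unique minimiser, up to translations.

Its semi-axes minimise $a^2+b^2-4\log(a+b)+4\alpha a/(a+b)$ subject to $\pi ab=m$, and the Lagrange condition is \eqref{axes}. Exchanging $a$ and $b$ shows that $a\leq b$, and \eqref{axes} excludes $a=b$. For fixed $ab$ and $b>a$, both factors on the left of the second equation increase with $b$. So \eqref{axes} has only one solution with $a<b$.
\end{proof}

\section{Further results}\label{sec:further}

For a planar profile consisting of one higher harmonic, Proposition~\ref{prop:complex} locates the critical mass of the disc up to an error that does not depend on the amplitude.

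\begin{prop}[Minimality of the disc for a single harmonic]
Let $d=2$ and $\kappa=\alpha\cos2n\varphi$, with $n\geq2$ and $\alpha>\frac1{2n}$. There is a mass $m^\circ$ with
$$
\pi\Big(1+\alpha-\frac1n\Big)\leq m^\circ\leq\pi\Big(1+\alpha-\frac1{2n}\Big)
$$
such that discs are the only minimisers of $\cI$ in $\cA_m$ for $m>m^\circ$, and are not minimisers for $m<m^\circ$.
\end{prop}

\begin{proof}
Let $m^\circ$ be the supremum of $(W[B]-W[\Omega])/D(\Omega)$ over the sets with $|\Omega|=\pi$ and $0<D(\Omega)<\infty$. By the scaling in Section~\ref{sec:prelim}, we only have to prove the two bounds.

For $u=\pi^{-1/2}\sin(n(\varphi+\pi/2))$ and $\omega=e^{i\psi}$ we have $\langle u,u\circ\sigma_\omega\rangle=-\cos2n\psi$. So the lower bound follows from Lemma~\ref{lem:second}.

For the upper bound we may assume that $\Omega$ has barycentre at the origin. By \eqref{inverse}, the potential $W_0$ with $\alpha=\frac1{2n}$ has $\Psi=1+(-1)^n\cos2n\varphi\geq0$, and so $\nabla g(I)=-I$. Lemma~\ref{lem:fourier} and the convexity of $g$ give $W_0[\Omega]-W_0[B]\geq-\pi D(\Omega)$. The coefficient of $\zeta^n$ in $G$ is $2\int_\Omega\int_\Omega e^{-2in\varphi}$. By \eqref{schwarz} and Cauchy's estimate,
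$$
\Big|\int_\Omega\int_\Omega\cos2n\varphi\,dxdy\Big|\leq\pi D(\Omega).
$$
Since $W=W_0+(\alpha-\frac1{2n})\cos2n\varphi$, the upper bound follows.
\end{proof}

Finally, combining Lemma~\ref{lem:criterion} with the characterisation of optimal measures in \cite{FMMRSV} extends the exact threshold of \cite[Theorem~1.1]{CMS} up to dimension seven.

\begin{prop}[The convex case for $4\leq d\leq7$]
Let $4\leq d\leq7$, and let $\kappa$ and $\widehat W$ be even, continuous and positive on $\Sp$. There is $m^*>0$ such that $\cI$ has no minimiser in $\cA_m$ for $m<m^*$, while for $m\geq m^*$ its unique minimiser, up to translations, is an ellipsoid.
\end{prop}

\begin{proof}
We use \cite[Theorem~1.1]{FMMRSV} with $s=d-2$. After a linear change of variables it says that, for every $A\in\Mp$, the functional $W[\mu]+\int Ax\cdot x\,d\mu$ has a unique minimiser among probability measures, and that this minimiser is $\mu_N$ for some $N\in\Mp$.

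By Plancherel's theorem,
$$
g(M):=(d+2)W[\mu_M]=c\int_{\Sp}\widehat W(y)(My\cdot y)^{1-d/2}\,dy
$$
with $c>0$. So $g$ is positive and strictly convex, and $-\nabla g(M)\in\Mp$. For $A=-\nabla g(M)$ the minimiser must therefore be $\mu_M$. Taking $M=M(\rho)$ we obtain \eqref{fourierbound}, so that $F:=\tr+\,g$ satisfies \eqref{lower}, with equality for ellipsoids.

Let $\mu_{M^*}$ be the minimiser for $A=I$, and set $m^*:=|E_{M^*}|$. Then $M^*$ is the only critical point of $F$, and for $m\geq m^*$ Lemma~\ref{lem:criterion} applies. For $m<m^*$ the unique minimiser in $\cA_{m,1}^0$ is $m\mu_{M^*}$, which is not a characteristic function. It is the weak$^*$ limit of characteristic functions of subsets of $E_{M^*}$ of measure $m$, and the energy converges along such a sequence. Hence the infimum over $\cA_m$ is not attained.
\end{proof}

\end{document}
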